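# Functoriality of equivariant eta forms without adiabatic limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bo Liu's formula for the equivariant eta form of a composition of two fibrations. It covers all compact Lie groups, fibre dimensions and perturbations, and includes the higher spectral flow term. The difference of the two sides is a cohomology class that is homotopy invariant, local on the middle manifold, and zero for fibre products. The Künneth decomposition of the diagonal then forces it to vanish. We also reprove the anomaly formula and the well-definedness of the push-forward in equivariant differential K-theory.

## 1. Introduction

### Statements

Let $G$ be a compact Lie group. All data are smooth and $G$-equivariant. Manifolds are closed, apart from factors $[0,1]$ used for homotopies.

A *family* $\mathcal F$ over $B$ consists of:

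- a fibration $W\to B$ with fibre $Z$, and a horizontal distribution;
- a metric and a Spin$^c$ structure on $TZ$, with a Hermitian connection on the determinant line;
- a $\mathbb Z_2$-graded Hermitian bundle $E\to W$ with a Hermitian connection.

It has a fibrewise Dirac operator $D(\mathcal F)$. A *perturbation* is a self-adjoint fibrewise operator $A$ of order zero, odd if $\dim Z$ is even, such that $D(\mathcal F)+A$ is invertible. Our notion of order (§2) includes pseudodifferential operators.

For $g\in G$, the eta form $\eta(\mathcal F,A)$ is a form on $B^g$, defined modulo exact forms, with
$$d\eta(\mathcal F,A)=\omega(\mathcal F):=\int_{Z^g}\mathrm{Td}_g(\nabla^{TZ})\,\mathrm{ch}_g(E).$$
We suppress the determinant line and write $\equiv$ for equality modulo exact forms. Our sign conventions are $\int_Z\pi^*\alpha\wedge\beta=\alpha\wedge\int_Z\beta$ and, for Chern–Simons forms, $d\widetilde{\mathrm{Td}}_g(\nabla,\nabla')=\mathrm{Td}_g(\nabla')-\mathrm{Td}_g(\nabla)$.

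Let $V\to B$ be a fibration with fibre $Y$, carrying the first two kinds of data. Let $\mathcal F_X$ be a family over $V$ with total space $W$ and fibre $X$. The composite $W\to B$ has fibre $Z$, with $TZ=TY\oplus TX$. Give it the product Spin$^c$ data, any horizontal distribution, and the metric $g^{TY}\oplus T^{-2}g^{TX}$. This is the *total family* $\mathcal F_{Z,T}$; let $\nabla_T^{TZ}$ be its connection on $TZ$. Put $\mathcal F_Z=\mathcal F_{Z,1}$ and
$$\gamma_T=\int_{Z^g}\widetilde{\mathrm{Td}}_g(\nabla^{TY}\oplus\nabla^{TX},\nabla^{TZ}_T)\,\mathrm{ch}_g(E).$$
For an operator $A$ along $X$, we also write $A$ for $1\hat\otimes A$ along $Z$.

**Theorem 1 (functoriality).** *Let $A$ be a perturbation of $\mathcal F_X$. There is $T_0\ge1$ such that, for all $T\ge T_0$, $TA$ is a perturbation of $\mathcal F_{Z,T}$ and, for all $g\in G$,*
$$\eta(\mathcal F_{Z,T},TA)\equiv\int_{Y^g}\mathrm{Td}_g(\nabla^{TY})\,\eta(\mathcal F_X,A)+\gamma_T.\tag{1}$$
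*If $G$ acts trivially on $B$ and $A_Z$ is any perturbation of $\mathcal F_Z$, then*
$$\eta(\mathcal F_Z,A_Z)\equiv\int_{Y^g}\mathrm{Td}_g(\nabla^{TY})\,\eta(\mathcal F_X,A)+\gamma_1+\mathrm{ch}_g\,\mathrm{sf}_G\big(D(\mathcal F_{Z,T})+TA,\ D(\mathcal F_Z)+A_Z\big).\tag{2}$$

Here $\mathrm{sf}_G\in K_G^*(B)$ is the higher spectral flow, taken with the positive spectral projections at both ends. Its definition is recalled in §5.

**Theorem 2 (anomaly formula).** *Let $G$ act trivially on $B$. Let $\mathcal F,\mathcal F'$ differ only in their horizontal distributions, metrics and connections, and let $A,A'$ be perturbations of them. Then*
$$\eta(\mathcal F',A')-\eta(\mathcal F,A)\equiv\tilde\omega(\mathcal F,\mathcal F')+\mathrm{ch}_g\,\mathrm{sf}_G\big(D(\mathcal F)+A,\ D(\mathcal F')+A'\big),$$
*where*
$$\tilde\omega(\mathcal F,\mathcal F')=\int_{Z^g}\Big(\widetilde{\mathrm{Td}}_g(\nabla^{TZ},\nabla'^{TZ})\,\mathrm{ch}_g(\nabla^E)+\mathrm{Td}_g(\nabla'^{TZ})\,\widetilde{\mathrm{ch}}_g(\nabla^E,\nabla'^E)\Big).$$

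**Theorem 3.** *If $G$ acts on $B$ with finite stabilizers, the push-forward $\widehat K_G^*(V)\to\widehat K_G^*(B)$ is well defined.*

### Previous work, and what is new

These are Theorems 0.3, 0.2 and 0.5 of Liu [L2], in the arXiv numbering. The central one is Theorem 1. Theorem 3 answers a question of Bunke and Schick [BS].

For $B$ a point, $G$ trivial and $A=0$, formula (1) is a form of the Bismut–Cheeger adiabatic limit theorem [BC]. Dai [D] extended that theorem to kernel bundles. Family versions are due to Bunke–Ma [BM] and, equivariantly, to Liu [L1]. The later papers [L3, LM] use [L2] as an input.

Every earlier proof that I know analyses the heat kernel of the total family as $T\to\infty$. In particular, [L2] adapts the proof in the 83-page paper [L1]. That proof needs an operator-valued Getzler rescaling and estimates uniform in both $T$ and time, in several regimes.

**The theorems are Liu's; the proofs here are new.** We take no limit in $T$ and need no heat kernel estimate uniform in $T$. Large $T$ serves only to make an operator invertible. Formula (1) is proved in §§3–4. Theorem 2 is proved independently of it in both parities, whereas [L2] uses (1) for even-dimensional fibres. No result of [L2] is used.

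The idea is simplest for trivial $G$. The two pull-backs of $\mathcal F_X$ to $V\times V$ agree near the diagonal, up to homotopy. Fibre $V\times V$ over $B\times V$. Then the first pull-back gives the original problem with extra parameters, and the second gives a fibre product, for which (1) is easy. Twisting by the class of the diagonal transfers (1) from the second to the first.

This exchange of factors is inspired by Atiyah's proof of Bott periodicity [A]. The rotation in Lemma 7 comes from relative index theory, as in Bunke [Bu]. Lemma 5 is the estimate of [BC, Prop. 4.41]. The finite-rank computation in Lemma 9 goes back to Melrose–Piazza [MP].

### Results used

Besides basic elliptic theory and topology, we use three classical results. In the first two, $G$ acts trivially on $B$ and
$$\mathbb B_u=uD(\mathcal F)+\nabla-\frac{c(\mathcal T)}{4u}$$
is the Bismut superconnection of one fixed family. Here $\mathcal T$ is the curvature of the horizontal distribution. The Chern form $\mathrm{ch}$ is recalled in §2.

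**(I) The local family index theorem** ([Bi], [BF], [BGV, Ch. 10], [KM]). Write $\mathrm{ch}(\mathbb B_u+du\,\partial_u)=c_0(u)+du\wedge c_1(u)$. As $u\to0$, $c_0(u)$ tends to $\omega(\mathcal F)$ and $c_1(u)$ is integrable, with all derivatives along $B$. The fixed set $Z^g$ is oriented and has even codimension, and $\mathrm{Td}_g$ is multiplicative. This theorem is already needed to define eta forms.

**(II) Off-diagonal decay** [BGV, Ch. 2]. At a positive distance from the diagonal, the kernel of $e^{-t\mathbb B_1^2}$ and its derivatives are $O(t^\infty)$ as $t\to0$.

**(III) Localization** [S, Props. 2.2 and 4.1]. Suppose $g$ generates $G$ topologically. For a compact $G$-manifold $V$ and a compact invariant submanifold $C$, possibly empty or with boundary,
$$\mathrm{ch}_g:K^0_G(V,C)\otimes_{R(G)}\mathbb C\longrightarrow H^{\mathrm{ev}}(V^g,C^g;\mathbb C)$$
is an isomorphism. Here $R(G)$ acts on $\mathbb C$ by evaluating characters at $g$.

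## 2. Eta forms

Let $\mathcal E\to B$ be the bundle of fibrewise smooth $E$-valued spinors, with its unitary connection $\nabla$. If $\dim Z$ is even, $\mathcal E$ carries the total grading. If $\dim Z$ is odd, we regard $\mathcal E$ as ungraded by reversing the orientation of $Z$ on the summand $E_-$, as in [L2, §2.1] and [LM, §1.3].

Consider a family $L$ of fibrewise operators that preserves smooth sections over $W$. It has *order $k$* if, in local trivializations, each $\partial_b^\alpha L$ is bounded $H^s\to H^{s-k-|\alpha|}$ for all $s\in\mathbb Z$, locally uniformly in $b$. It is *smoothing* if it has every order. The loss of $|\alpha|$ derivatives makes the definition independent of the trivialization.

By the Leibniz rule, duality and interpolation, a self-adjoint operator of order zero along $X$ also has order zero along $Z$. It need not be pseudodifferential along $Z$, which is why we use this class.

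When discussing forms, we restrict to $B^g$. Consider superconnections $\mathbb A=D+\nabla+L$. Here $D$ is a positive multiple of $D(\mathcal F)$ plus a self-adjoint operator of order zero, and $L$ has positive form degree and finite order. With $R=\mathbb A^2-D^2$, the heat operator is the finite sum of integrals over simplices
$$e^{-\mathbb A^2}=\sum_k(-1)^k\int_{t_0+\dots+t_k=1}e^{-t_0D^2}Re^{-t_1D^2}\cdots Re^{-t_kD^2}\,dt.\tag{3}$$

The Sobolev norms can be defined using $D$, so each heat factor is bounded on every $H^s$. One factor has $t_i\ge1/(k+1)$ and is smoothing. By Duhamel's formula, parameter derivatives are sums of terms of the same kind. Hence $e^{-\mathbb A^2}$ is smoothing. Put
$$\mathrm{ch}(\mathbb A)=\psi\,\mathrm{Str}[g\,e^{-\mathbb A^2}].$$
For odd-dimensional fibres, $\mathrm{Str}$ is the odd-degree part of the trace, in Quillen's formalism. The map $\psi$ multiplies degree $2j$ by $(2\pi i)^{-j}$ and degree $2j+1$ by $\pi^{-1/2}(2\pi i)^{-j}$. The form $\mathrm{ch}(\mathbb A)$ is closed because $\mathrm{Str}$ vanishes on supercommutators.

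Let $A$ be a perturbation. Choose a path $\mathbb A_u$, $u>0$, of such superconnections with
$$\mathbb A_u=\mathbb B_u\ \text{ for small }u,\qquad \mathbb A_u=u(D(\mathcal F)+A)+\nabla+L+u^{-1}L'\ \text{ for large }u.$$
The *standard path*, used in [L2], is $\mathbb B_u+u\chi(u)A$, where $\chi=0$ for $u\le1$ and $\chi=1$ for $u\ge2$. Define
$$\eta(\mathcal F,A)=-\int_0^\infty\iota_{\partial_u}\mathrm{ch}(\mathbb A_u+du\,\partial_u)\,du.\tag{4}$$
By (3), the Chern form decays exponentially as $u\to\infty$; without invertibility it grows at most polynomially. Together with (I) and closedness, this shows that (4) converges and that $d\eta=\omega$.

Apply $d\eta=\omega$ over $B\times[0,1]$. For any path $(\mathcal F_r,A_r)$ of families with perturbations, we get the *variation formula*
$$\eta(\mathcal F_1,A_1)-\eta(\mathcal F_0,A_0)\equiv\tilde\omega(\mathcal F_0,\mathcal F_1).\tag{5}$$
The same argument, applied to a linear interpolation, shows that $\eta$ is independent of the path $\mathbb A_u$ modulo exact forms. In particular it is unchanged when $(g^{TZ},A)$ is replaced by $(T^{-2}g^{TZ},TA)$, since this replaces $\mathbb B_u$ by $\mathbb B_{Tu}$.

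**Lemma 4 (products).** *Let $\mathcal F'\times_B\mathcal F$ be the fibre product of two families, with fibre $Z'\times Z$. A perturbation $A$ of $\mathcal F$ is also a perturbation of the product, and*
$$\eta(\mathcal F'\times_B\mathcal F,A)\equiv\eta(\mathcal F,A)\wedge\omega(\mathcal F').$$

*Proof.* The perturbed operator has square $D(\mathcal F')^2+(D(\mathcal F)+A)^2>0$.

On $B\times(0,\infty)$, let $c=\mathrm{ch}(\mathbb A_u+du\,\partial_u)$ for the standard path of $\mathcal F$, and let $c'=\mathrm{ch}(\mathbb B'_u+du\,\partial_u)$. The heat operator of the product is the tensor product of the two heat operators, so its Chern form is $c\wedge c'$. (If both fibres are odd-dimensional, this is the order for which $u\to0$ gives Fubini's theorem.)

By (I), $c'=\omega(\mathcal F')+d\beta$, where $\beta(u)=\int_0^u c_1'(v)\,dv$. Thus
$$c\wedge c'=c\wedge\omega(\mathcal F')\pm d(c\wedge\beta).$$
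The $du$-free part of $c\wedge\beta$ tends to zero as $u\to0$ and as $u\to\infty$. So the last term contributes an exact form to (4). ∎

## 3. The defect

**Lemma 5.** *In Theorem 1, there are $c>0$ and $T_0\ge 1$ such that $\|(D(\mathcal F_{Z,T})+TA)s\|\ge cT\|s\|$ for $T\ge T_0$.*

*Proof.* Put $D=D(\mathcal F_X)+A$. The formula for the Dirac operator of a fibration [BGV, Ch. 10] gives
$$D(\mathcal F_{Z,T})+TA=TD+D_H+T^{-1}S.$$
Here $S$ is a bundle endomorphism, and $D_H=\sum c(e_p)\nabla_{e_p}$ is symmetric, with $(e_p)$ an orthonormal frame of $TY$.

Since $D$ anticommutes with $c(e_p)$, we have $D_HD+DD_H=\sum c(e_p)[\nabla_{e_p},D]$. This operator acts along $X$ and has order one. As $D$ is elliptic and invertible along $X$,
$$\|(TD+D_H)s\|^2\ge T^2\|Ds\|^2-CT\|Ds\|\,\|s\|\ge(T^2-C'T)\|Ds\|^2.$$
The claim follows because $D^{-1}$ and $S$ are bounded. ∎

This $T_0$ does not depend on $g$. Now fix $g$, restrict to $B^g$, and replace $G$ by the closure of $\langle g\rangle$. **Until the end of §4, $g$ generates $G$ topologically and acts trivially on $B$.**

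Keep $(\mathcal F_X,A)$ fixed. Let $\pi':V'\to B'$ be any fibration with the same kind of data as $V\to B$, with fibre $Y'$ and trivial action on $B'$. Let $f:V'\to V$ be a map, and let $F\to V'$ be a Hermitian bundle with connection. Then $f^*\mathcal F_X\otimes F$ is a family over $V'$ with perturbation $f^*A\otimes1$. Its horizontal distribution is the inverse image of that of $\mathcal F_X$.

For this family and large $T$, take the left side of (1) minus the right side. This form is closed, by $d\eta=\omega$ and the multiplicativity of $\mathrm{Td}_g$. Call its class the *defect*
$$\Delta(f,F)\in H^*(B';\mathbb C).$$

Changing $T$ in the range of Lemma 5, or changing the horizontal distribution of the total family, alters both sides of (1) by the same Chern–Simons form, by (5). So $\Delta$ depends on neither choice. From now on we use the horizontal lift of the distribution of $V'\to B'$.

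Formula (1) says that $\Delta(\mathrm{id}_V,\mathbb C)=0$.

**Lemma 6.**

*(a) The defect depends on $f$ only through its equivariant homotopy class, and on $F$ only through its isomorphism class.*

*(b) It is additive in $F$ and commutes with pull-back in $B'$. For a bundle $H$ on $B'$,*
$$\Delta(f,F\otimes\pi'^*H)=\Delta(f,F)\,\mathrm{ch}_g(H).$$

*(c) If $f=h\circ\pi'$ for a map $h:B'\to V$, then $\Delta(f,F)=0$.*

*Proof.* (a) A homotopy of $f$, and of the metric and connection on $F$, defines a defect on $B'\times[0,1]$. Its restrictions to the two ends agree.

(b) Each of the three terms of (1) has these properties.

(c) Let $\mathcal Y$ be the family $V'\to B'$ with coefficient bundle $F$. The total family is $\mathcal Y\times_{B'}h^*\mathcal F_X$, with the second metric rescaled. Its connection is $\nabla^{TY'}\oplus\nabla^{TX}$, so $\gamma_T=0$. By Lemma 4 and scale invariance, both remaining terms of (1) equal $h^*\eta(\mathcal F_X,A)\wedge\omega(\mathcal Y)$. ∎

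**Lemma 7 (locality).** *Suppose $f_0=f_1$ on an invariant open set $O\subset V'$, and $F_0\cong F_1$ outside an invariant compact set $C\subset O$. Then*
$$\Delta(f_0,F_0)+\Delta(f_1,F_1)=\Delta(f_0,F_1)+\Delta(f_1,F_0).$$

*Proof.* By Lemma 6(a), after enlarging $C$ we may assume that $F_0$ and $F_1$ have the same metric and connection outside $C$.

For $(f,F)$, the right side of (1) is $\int_{Y'^g}\beta(f)\,\mathrm{ch}_g(F)$, where the form $\beta(f)$ depends locally on $f$. Since
$$(\beta(f_0)-\beta(f_1))\wedge(\mathrm{ch}_gF_0-\mathrm{ch}_gF_1)=0$$
pointwise, the right sides cancel. It remains to compare the eta forms of two total families over $B'$: the family $\mathcal G$ of $(f_0,F_0)\sqcup(f_1,F_1)$, and the family $\mathcal G'$ of $(f_0,F_1)\sqcup(f_1,F_0)$.

*Step 1: a rotation.* Choose an invariant function $\theta$ on $V'$, supported in $O$ and equal to $\pi/2$ near $C$. Define a unitary map from sections of $\mathcal G$ to sections of $\mathcal G'$ by
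$$\Phi(s_0,s_1)=(\cos\theta\,s_0-\sin\theta\,s_1,\ \sin\theta\,s_0+\cos\theta\,s_1).$$
The cosine terms use $F_0=F_1$ outside $C$, and the sine terms use $f_0=f_1$ on $O$.

Over $O\setminus C$ all four summands coincide, and $\Phi=e^{\theta J}$ with $J(s_0,s_1)=(-s_1,s_0)$. Since $\theta$ is constant on each fibre $X$, $\Phi$ intertwines the perturbations. The standard paths therefore satisfy
$$\Phi^{-1}\mathbb A_u'\Phi=\mathbb A_u+\kappa J,\qquad \kappa=[\mathbb B_u,\theta]=u\,c(d_{Y'}\theta)+d_H\theta.$$
Here $d_{Y'}\theta$ and $d_H\theta$ are the vertical and horizontal parts of $d\theta$. They are compactly supported in $O\setminus C$.

Consider $\mathbb A_u+r\kappa J$ for $0\le r\le1$. The norm of $c(d_{Y'}\theta)$ is independent of $T$. By Lemma 5 we can fix $T$ so large that the degree-zero parts are invertible for all $r$ and all $u\ge2$.

Apply Stokes' theorem to the Chern form on $\{u\ge\varepsilon,\ 0\le r\le1\}$. The integrals (4) for $\mathcal G'$ and $\mathcal G$, truncated at $\varepsilon$, differ by an exact form and a boundary term at $u=\varepsilon$. Up to a constant in each degree, this term is
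$$\int_0^1\mathrm{Str}[g\,\kappa J\,e^{-H_r}]\,dr,\qquad H_r=(\mathbb B_u+r\kappa J)^2.\tag{6}$$
By Hodge theory, a smooth form that is a uniform limit of exact forms is exact. So it suffices to show that (6) tends uniformly to zero as $u\to0$.

*Step 2: the boundary term.* Choose an invariant cut-off $\varphi$, supported in $O\setminus C$ and equal to $1$ near $\operatorname{supp}d\theta$. Put $\Psi=\varphi e^{r\theta J}$. Over $O\setminus C$ we have $H_r=e^{-r\theta J}H_0e^{r\theta J}$. Duhamel's formula gives
$$\Psi e^{-H_r}-e^{-H_0}\Psi=\int_0^1e^{-(1-s)H_0}[H_0,\varphi]\,e^{r\theta J}e^{-sH_r}\,ds.$$
Multiply on the left by $g\kappa Je^{-r\theta J}$ and take supertraces.

The supports of $\kappa$ and $[H_0,\varphi]$ are disjoint. Also $H_0=u^2\delta_u\mathbb B_1^2\delta_u^{-1}$, where $\delta_u$ multiplies $j$-forms by $u^{-j}$. By (II), the kernel of $\kappa e^{-(1-s)H_0}[H_0,\varphi]$ is $O(u^\infty)$ in every $C^k$ norm, uniformly in $s$. By (3), $e^{-sH_r}$ has a fixed finite order, with norms polynomial in $u^{-1}$, uniformly in $r$ and $s$. Hence the right side contributes $O(u^\infty)$.

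Using cyclicity of the supertrace and $\varphi\kappa=\kappa$ on the left side, we obtain
$$\mathrm{Str}[g\kappa Je^{-H_r}]=\mathrm{Str}[g\kappa Je^{-H_0}]+O(u^\infty).$$
The last supertrace is zero, because $J$ interchanges the two summands of $\mathcal G$ while $g$, $\kappa$ and $H_0$ preserve them. ∎

## 4. The diagonal: proof of (1)

By Lemma 6(a,b), $\Delta(f,\cdot)$ is an $R(G)$-linear map on $K_G^0(V')$. By (III), it defines a $\mathbb C$-linear map
$$\Delta(f,\cdot):H^{\mathrm{ev}}(V'^g)\to H^*(B'),\qquad\mathrm{ch}_gF\mapsto\Delta(f,F).$$
We must show that $\Delta(\mathrm{id}_V,1)=0$. This is clear if $V^g$ is empty.

Treating components separately, we may assume that $B$ is connected and that $\dim Y$ has constant parity. We may pull everything back to the orientation cover of $B$, and then to $B\times S^1$ if necessary, since both pull-backs are injective on cohomology. Thus we may assume that
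$$M:=V^g$$
is oriented and that all its components have even dimension.

Consider the fibration $V\times M\to B\times M$. Its total space has two equivariant maps to $V$, namely $p_1(v,m)=v$ and $p_2(v,m)=m$.

**Step 1.** *For every $c\in H^{\mathrm{ev}}(V^g\times M)$,*
$$\int_M\Delta(p_1,c)=\Delta\Big(\mathrm{id}_V,\int_Mc\Big).\tag{7}$$

For a manifold $N$ with trivial action, let $\Delta_N$ be the defect map for $V\times N\to B\times N$ and the projection to $V$. By Lemma 6(b),
$$\Delta_{N\times N'}(a\times b)=\Delta_N(a)\times b\tag{8}$$
for even classes $a$ on $V^g\times N$ and $b$ on $N'$.

By the Künneth formula, it suffices to prove (7) for $c=a\times b$, with $a$ and $b$ of equal parity. If both are even, (7) follows from (8).

If both are odd, then $\int_Mb=0$, so the right side of (7) vanishes. Let $t_1,t_2$ be the degree-one generators of two circles. Applying (8) twice gives
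$$\Delta_M(a\times b)\times t_1\times t_2=\pm\,\Delta_{S^1}(a\times t_1)\times(b\times t_2).$$
Integrating over $M\times S^1\times S^1$ shows that the left side of (7) vanishes too.

**Step 2.** *The map $p_1$ is equivariantly homotopic to a map $q$ that equals $p_2$ near the diagonal $\{(m,m)\}$.*

Choose an invariant metric on $V$ with injectivity radius greater than $3\varepsilon$. Choose a smooth function $\lambda:\mathbb R\to[0,1]$, equal to $0$ below $\varepsilon$ and to $1$ above $2\varepsilon$. Put
$$q(\exp_mw,m)=\exp_m(\lambda(|w|)w)\qquad\text{for }|w|<3\varepsilon,$$
and $q=p_1$ elsewhere. Replacing $\lambda$ by $(1-t)\lambda+t$ gives the homotopy. We have $q=p_2$ on $O=\{(v,m):d(v,m)<\varepsilon\}$.

**Step 3.** Let $\delta\in H^{\mathrm{ev}}(V^g\times M)$ be the class of the diagonal, normalized by $\int_M\delta=1$. It is represented by a Thom form supported in $O^g$.

Apply (III) to the complement of $O$. It shows that $\delta$ is a linear combination of classes $\mathrm{ch}_gF_0-\mathrm{ch}_gF_1$, with $F_0\cong F_1$ outside a compact subset of $O$. Therefore
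$$\Delta(\mathrm{id}_V,1)=\int_M\Delta(p_1,\delta)=\int_M\Delta(q,\delta)=\int_M\Delta(p_2,\delta)=0.$$
The four equalities are (7), Lemma 6(a), Lemma 7 and Lemma 6(c). The last applies because $p_2$ factors through $B\times M$. This proves (1). ∎

## 5. Spectral flow: proof of Theorem 2 and (2)

Now $G$ is again any compact Lie group. In the next lemma it may act nontrivially on $B$.

**Lemma 8 (transport of invertibility).** *Let $\mathcal F_r$, $0\le r\le1$, be a path of families. Let $D_r=D(\mathcal F_r)+A_r$, with $A_r$ self-adjoint of order zero, and odd in the graded case. If $D_0$ is invertible, there is a path of smoothing operators $K_r$ with $K_0=0$ such that each $A_r+K_r$ is a perturbation.*

*Proof.* Identify the bundles $\mathcal E_r$ by parallel transport in $r$. Put $Q_r=\int_0^1D_re^{-tD_r^2}\,dt$, so that $D_rQ_r=1-e^{-D_r^2}$. The operator $\dot D_rQ_r$ is bounded on every $H^s$. Hence
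$$\dot U_r=\tfrac12\dot D_rQ_rU_r,\qquad U_0=1$$
has a solution that is bounded and invertible on every $H^s$. It is equivariant, and even in the graded case. By Duhamel's formula, its parameter derivatives have finite order. Now
$$\frac d{dr}\big(U_r^{-1}D_r(U_r^*)^{-1}\big)=\tfrac12U_r^{-1}\big(\dot D_re^{-D_r^2}+e^{-D_r^2}\dot D_r\big)(U_r^*)^{-1}$$
is smoothing. So $K_r=U_rD_0U_r^*-D_r$ is smoothing, and $D_r+K_r=U_rD_0U_r^*$ is self-adjoint and invertible. ∎

For the rest of this section, $G$ acts trivially on $B$. For families of orthogonal projections $P,Q$ with compact difference, let $[P-Q]\in K^0_G(B)$ be the index of $Q:\operatorname{im}P\to\operatorname{im}Q$. It is homotopy invariant, and $[P-Q]+[Q-R]=[P-R]$.

**Lemma 9.** *Let $\dim Z$ be odd. Let $A,A'$ be perturbations of $\mathcal F$ with smoothing difference. Let $P,Q$ be the positive projections of $D(\mathcal F)+A$ and $D(\mathcal F)+A'$. Then*
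$$\eta(\mathcal F,A)-\eta(\mathcal F,A')\equiv\mathrm{ch}_g[P-Q].$$

*Proof.* For invertible $D$, we have $\operatorname{sign}D=\pi^{-1}\,\mathrm{p.v.}\!\int_{\mathbb R}(D+i\lambda)^{-1}d\lambda$. With the resolvent identity, this shows that $P$ and $Q$ have order zero and that $P-Q$ is smoothing.

As in the construction of the family index, choose a finite-dimensional representation $N$, viewed as a trivial bundle, and a smoothing map $a:N\to\operatorname{im}Q$ such that
$$(Q,a):\operatorname{im}P\oplus N\to\operatorname{im}Q$$
is onto. If $N'$ is its kernel, then $[P-Q]=[N']-[N]$.

We work on $\mathcal E\oplus N$, with $\mathbb B_u\oplus d$ in place of $\mathbb B_u$. The new summand contributes nothing to $\omega$, so (4) and (5) apply unchanged. Put $D=(D(\mathcal F)+A)\oplus1$.

Let $R$ be a projection with $R-(P\oplus1)$ smoothing. Consider the invertible self-adjoint operators that differ from $D$ by a smoothing operator and have positive projection $R$. They form a convex set, which contains $R|D|R-R^\perp|D|R^\perp$. By (5) they have a common eta form $\eta(R)$, and it is invariant under homotopies of $R$.

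*Nested projections.* Suppose $R\le R'$, and let $\Pi=R'-R$, which has finite rank. Put
$$D^\circ=R|D|R-R'^\perp|D|R'^\perp.$$
Compute $\eta(R')$ and $\eta(R)$ using two paths that coincide for $u\le2$ and, for $u\ge2$, equal
$$(uD^\circ+\Pi^\perp\nabla\Pi^\perp)\oplus(\pm\lambda+\Pi\nabla\Pi),\qquad\lambda=u\chi(u-1).$$
Only the second blocks differ. Their Chern forms are $\mp\pi^{-1/2}e^{-\lambda^2}d\lambda\wedge\mathrm{ch}_g(\operatorname{im}\Pi)$, which contribute $\pm\frac12\mathrm{ch}_g(\operatorname{im}\Pi)$ to (4). Thus
$$\eta(R')-\eta(R)\equiv\mathrm{ch}_g(\operatorname{im}\Pi).\tag{9}$$

*The general case.* Define $j_t:\operatorname{im}Q\to\mathcal E\oplus N$ by
$$j_tv=((1-t)v+tPv,\ ta^*v).$$
For $t<1$ it is injective, because $1-t+tP$ is invertible. For $t=1$ it is injective, being the adjoint of the surjection $(Q,a)$. It differs from the inclusion by a smoothing operator.

So the projections $R_t=j_t(j_t^*j_t)^{-1}j_t^*$ form a homotopy of the allowed kind. We have $R_0=Q\oplus0$, and $R_1\le P\oplus1$ with complement $N'$. Applying (9) twice gives
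$$\eta(P\oplus1)\equiv\eta(Q\oplus0)+\mathrm{ch}_gN',\qquad\eta(Q\oplus1)\equiv\eta(Q\oplus0)+\mathrm{ch}_gN.$$
Subtracting proves the lemma. ∎

**Proof of Theorem 2.** Join $\mathcal F$ to $\mathcal F'$ by a path $\mathcal F_r$, and put
$$D_r=D(\mathcal F_r)+(1-r)A+rA'.$$
Let $P,P'$ be the positive projections of $D_0,D_1$.

*Odd-dimensional fibres.* Take $K_r$ from Lemma 8, and let $P_r$ be the positive projection of $D_r+K_r$. Then
$$\mathrm{sf}_G(D_0,D_1)=[P'-P_1].\tag{10}$$
Indeed, [DZ] and [L2, §2.3] define the spectral flow as $[P'-S_1]-[P-S_0]$, where $S_r$ is a spectral section of $D_r$. This is a continuous family of projections equal to $1$ on sufficiently positive eigenspaces and to $0$ on sufficiently negative ones. The operators $P_r-S_r$ are compact, so $[P_r-S_r]$ is independent of $r$. Since $P_0=P$, additivity gives (10).

By (5),
$$\eta(\mathcal F',A'+K_1)-\eta(\mathcal F,A)\equiv\tilde\omega(\mathcal F,\mathcal F').$$
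By Lemma 9,
$$\eta(\mathcal F',A')-\eta(\mathcal F',A'+K_1)\equiv\mathrm{ch}_g[P'-P_1].$$
Adding these proves the formula.

*Even-dimensional fibres.* Let $\mathcal C$ be the family of circles over $S^1$ with the Poincaré line bundle, oriented so that $\int_{S^1}\omega(\mathcal C)=1$. The spectral flow lies in $K_G^1(B)\subset K_G^0(B\times S^1)$. By definition [L2, §2.3], it is the spectral flow between the odd families $(\mathcal C\times\mathcal F,A)$ and $(\mathcal C\times\mathcal F',A')$. Its Chern character on $B$ is defined by integration over $S^1$.

By the odd case and Lemma 4, its Chern character on $B\times S^1$ is represented by
$$\big(\eta(\mathcal F',A')-\eta(\mathcal F,A)-\tilde\omega(\mathcal F,\mathcal F')\big)\wedge\omega(\mathcal C).$$
Integrating over $S^1$ proves the formula. ∎

**Proof of (2).** Apply Theorem 2 to $(\mathcal F_{Z,T},TA)$ and $(\mathcal F_Z,A_Z)$. Add (1), and use the transitivity of Chern–Simons forms:
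$$\gamma_T+\tilde\omega(\mathcal F_{Z,T},\mathcal F_Z)\equiv\gamma_1.\tag{11}$$
This completes the proof of Theorem 1. ∎

## 6. The push-forward: proof of Theorem 3

We recall the definitions of [L2, §3]. A cycle over $B$ is a pair $(\mathcal F,\rho)$. Here $\rho=(\rho_g)$ is a conjugation-invariant collection of forms on the sets $B^g$, modulo exact forms. It has parity opposite to $\dim Z$ and satisfies $\rho_{g^{-1}}=\overline{\rho_g}$.

Let $\mathcal F^{\mathrm{op}}$ be $\mathcal F$ with the grading of $E$ reversed. Two cycles are *paired* if there is a pseudodifferential perturbation $A$ with
$$\rho-\rho'\equiv\eta(\mathcal F\sqcup\mathcal F'^{\mathrm{op}},A)\quad\text{for all }g.$$
This forces the two indices to agree. The group $\widehat K_G^*(B)$ is the group completion of the semigroup of cycles, modulo the equivalence relation generated by pairing.

A differential K-orientation of $V\to B$ is represented by its geometric data and a collection $\sigma$ of odd forms on the sets $V^g$. The push-forward is the additive map on cycles
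$$(\mathcal F_X,\rho)\longmapsto\Big(\mathcal F_Z,\ \int_{Y^g}\mathrm{Td}_g(\nabla^{TY})\rho+\gamma_1+\int_{Y^g}\sigma\wedge(\omega(\mathcal F_X)-d\rho)\Big).\tag{12}$$

We show that it carries paired cycles to paired cycles. It commutes with $(\mathcal F,\rho)\mapsto(\mathcal F^{\mathrm{op}},-\rho)$. So it suffices to take $\rho=\eta(\mathcal F_X,A)$ and prove that the form in (12) is the eta form of a pseudodifferential perturbation of $\mathcal F_Z$.

The term containing $\sigma$ vanishes, since $d\rho=\omega(\mathcal F_X)$. Fix $T\ge T_0$, and let $\mathcal F_r$ be a path from $\mathcal F_{Z,T}$ to $\mathcal F_Z$. Apply Lemma 8 over all of $B$ to
$$D_r=D(\mathcal F_r)+(1-r)TA.$$
Then $K_1$ is a smoothing, hence pseudodifferential, perturbation of $\mathcal F_Z$. It is $G$-equivariant and independent of $g$. By (5), (1) and (11), for every $g$,
$$\eta(\mathcal F_Z,K_1)\equiv\int_{Y^g}\mathrm{Td}_g(\nabla^{TY})\,\eta(\mathcal F_X,A)+\gamma_1.$$
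This is the form in (12). ∎
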